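\documentclass[11pt, leqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[sc]{titlesec}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thmz}{Theorem}
\renewcommand{\thethmz}{\Roman{thmz}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{\textsc{Short proofs of the $\beta$-number criteria for $C^{1,\alpha}$ parametrization and rectifiability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
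\maketitle

\begin{abstract}
Ghinassi proved that a Radon measure with positive upper density and finite lower density is $C^{1,\alpha}$ rectifiable if a weighted square function of its $\beta$-numbers is finite. She also proved that a Reifenberg flat set on which such a function is bounded has a $C^{1,\alpha}$ parametrization. We give short proofs of both results, under weaker hypotheses. The first proof consists of a covering lemma, an induction on scales and Whitney's extension theorem. It avoids the theorems of Azzam--Tolsa, Edelen--Naber--Valtorta and David--Toro on which earlier proofs depend. The second rests on an identity for two consecutive steps of Reifenberg's construction.
\end{abstract}

\section{Introduction}

\subsection{Background}

Fix integers $0<d<n$ and an exponent $0<\alpha\le1$. A measure on $\R^n$ is called $C^{1,\alpha}$ $d$-rectifiable if it is carried by countably many images of Lipschitz maps $\R^d\to\R^n$ whose derivatives are $\alpha$-H\"older. A set $E$ is called $C^{1,\alpha}$ $d$-rectifiable if the restriction $\Hd|_E$ of Hausdorff measure is. The images that we produce will be graphs over $d$-planes.

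The $\beta$-numbers of Jones \cite{Jon} measure the distance from a set or measure to a $d$-plane inside a ball. Their square summability over scales gives bi-Lipschitz parametrizations of Reifenberg flat sets \cite{DT} and, under density assumptions, rectifiability of measures \cite{AT,ENV}. Ghinassi \cite{Gh} showed that inserting a weight $r^{-2\alpha}$ in the sum upgrades both conclusions to $C^{1,\alpha}$. Her proofs start from those three theorems, each of which has a long proof. We show that none of them is needed.

\subsection{Outline and main results}

Balls are closed, and the numbers $r_k=10^{-k}$, $k\ge0$, are called \emph{scales}.

\begin{defin}
For a Borel measure $\mu$, a set $E$, an affine subspace $P$ and $1\le p<\infty$, put
\[
\beta_p^\mu(x,r;P)=\Big(\frac1{r^d}\int_{B(x,r)}\frac{\dist(y,P)^p}{r^p}\,d\mu(y)\Big)^{1/p},\qquad
\beta_\infty^E(x,r;P)=\sup_{y\in E\cap B(x,r)}\frac{\dist(y,P)}{r}.
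\]
Omitting $P$ means taking the infimum over all $d$-planes. The upper and lower densities $\theta^{*}(\mu,x)$ and $\theta_{*}(\mu,x)$ are the upper and lower limits of $r^{-d}\mu(B(x,r))$ as $r\to0$. When $\mu=\Hd|_E$ we write $\beta_p^E$ and $\theta^*(E,x)$.
\end{defin}

\begin{defin}\label{d:flat}
A closed set $E\ni0$ is \emph{Reifenberg flat} if for all $x\in E\cap B(0,10)$ and $0<r\le10$ there is a $d$-plane $Q(x,r)\ni x$ with the following property. Every point of $E\cap B(x,r)$ is within $\e r$ of $Q(x,r)$, and every point of $Q(x,r)\cap B(x,r)$ is within $\e r$ of $E$. Here $\e>0$ is small, depending only on $n$ and $d$.
\end{defin}

David and Toro attach a map $f$, defined on a $d$-plane $\Sigma_0$, to any coherent collection of balls and planes. The construction is recalled in Section \ref{s:defs}.

\begin{thmx}\label{t:A}
Let $E$ be Reifenberg flat. Suppose that every $x\in E\cap B(0,1)$ satisfies
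\begin{equation}\label{e:hypA}
\sup_{k}\frac{\beta_\infty^E(x,r_k)}{r_k^\alpha}\le M\quad\text{if }\alpha<1,\qquad\qquad
\sum_{k}\frac{\beta_\infty^E(x,r_k)}{r_k}\le M\quad\text{if }\alpha=1.
\end{equation}
Then there is a coherent collection whose map $f$ is a bi-Lipschitz bijection from $\Sigma_0$ onto a surface $\Sigma\supset E\cap B(0,1)$, and $f$ and $f^{-1}$ are of class $C^{1,\alpha}$. The Lipschitz and H\"older constants depend only on $n$, $d$, $\alpha$ and $M$.
\end{thmx}

\begin{thmx}\label{t:B}
Theorem \ref{t:A} remains true with $\beta_1^E$ in place of $\beta_\infty^E$.
\end{thmx}

The rectifiability results are as follows.

\begin{thmz}\label{t:I}
Let $E\subset\R^n$. Suppose that $0<\theta^*(E,x)<\infty$ and $\sup_k r_k^{-\alpha}\beta^E_\infty(x,r_k)<\infty$ for $\Hd$-almost every $x\in E$. Then $E$ is $C^{1,\alpha}$ $d$-rectifiable. If $\alpha=1$, it is $C^2$ $d$-rectifiable.
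\end{thmz}

\begin{thmz}\label{t:II}
Let $\mu$ be a Radon measure on $\R^n$, let $1\le p<\infty$, and let $X$ be the set of points $x$ at which
\[
\theta^*(\mu,x)>0,\qquad \theta_*(\mu,x)<\infty,\qquad \limsup_{k\to\infty}r_k^{-\alpha}\beta_p^\mu(x,r_k)<\infty .
\]
Then $\mu$-almost all of $X$ is covered by countably many $d$-dimensional $C^{1,\alpha}$ graphs. If $\alpha=1$, the graphs can be taken of class $C^2$.
\end{thmz}

\begin{rk}
These theorems contain the four theorems with the same labels in \cite{Gh}, where Theorem II has $p=2$ and $\mu(\R^n\setminus X)=0$. For $\alpha<1$ the hypothesis there is $\sum_k r_k^{-2\alpha}\beta(x,r_k)^2\le M$, with $M$ depending on $x$ in Theorems I and II. This gives $\beta(x,r_k)\le M^{1/2}r_k^\alpha$. For $\alpha=1$ it is $\sum_k(r_k\eta(r_k))^{-2}\beta(x,r_k)^2\le M$ with $\sum_k\eta(r_k)^2<\infty$, which bounds $\sum_k\beta(x,r_k)/r_k$ by Cauchy--Schwarz. The variant \eqref{e:hypA} is already suggested in a remark of \cite{Gh}.

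In \cite{Gh} the flat set lies inside $B(0,1)$, while two-sided flatness is required up to radius $10$. Read literally, this holds for no nonempty set. Definition \ref{d:flat} is the local condition of \cite[Theorem 1.1]{DT}, on which those statements are modelled.
\end{rk}

\subsection{Plan of the paper}

Section \ref{s:rect} proves Theorems \ref{t:I} and \ref{t:II}. Section \ref{s:param} proves Theorems \ref{t:A} and \ref{t:B}, and takes from Section \ref{s:rect} only the elementary facts about planes in Section \ref{s:planes}. Section \ref{s:remarks} discusses the scope of the method.

Measures are outer measures, and no set is assumed measurable unless we say so. Recall that a Radon measure is continuous along increasing unions of arbitrary sets. Besides the implicit function theorem and Brouwer's fixed point theorem, we quote three classical facts.
\begin{itemize}
\item[(F1)] If $\mu$ is Radon and $Z$ is bounded, then $\mu(Z\cap B(x,r))/\mu(B(x,r))\to1$ as $r\to0$ for $\mu$-almost every $x\in Z$. This is \cite[Corollary 2.14]{Mat} applied to a Borel hull of $Z$.
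\item[(F2)] Let $W\subset\R^n$ be bounded, let $\Phi\colon W\to\R^n$, and let $A_x$, $x\in W$, be linear maps. Suppose that $|\Phi(x)-\Phi(y)-A_y(x-y)|\le K|x-y|^{1+\alpha}$ and $\|A_x-A_y\|\le K|x-y|^\alpha$ on $W$. Then $\Phi$ has a $C^{1,\alpha}$ extension to $\R^n$ with $D\Phi(x)=A_x$ on $W$. This is Whitney's theorem \cite[Chapter VI, Theorem 4]{St} on the closure of $W$.
\item[(F3)] A $C^{1,1}$ map on $\R^d$ agrees with a $C^2$ map outside a set of arbitrarily small Lebesgue measure \cite[3.1.15]{Fed}.
\end{itemize}

\subsection{Related work and sources of the ideas}

Geometric criteria for $C^{1,\alpha}$ rectifiability go back to Anzellotti and Serapioni \cite{AS}; see also \cite{Kol,San}. The simplest earlier approach to Theorems \ref{t:I} and \ref{t:II} that we know is due to Del Nin and Idu \cite{DI}. They treat sets of finite $\Hd$ measure with $\beta_p=O(r^\alpha)$, and they replace the parametrization by convergence of the approximating planes and Whitney's theorem. Their argument needs positive lower density, which they obtain from \cite{AT}, and finite upper density, which in the setting of Theorem \ref{t:II} has so far come from \cite{ENV} (or from its second proof in \cite{Tol}). Section \ref{s:whitney} follows their scheme, and Lemma \ref{l:tilt} is a version of their lemma on intersecting cylinders.

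Our contribution to the rectifiability theorems is to replace those deep inputs by Lemma \ref{l:cover} and Proposition \ref{p:wide}. From Edelen, Naber and Valtorta \cite{ENV} we take the division of balls into those where the measure spans $d$ dimensions and those where it does not, and the removal of points far from the approximating planes. Proving a mass bound by induction from small scales upward comes from Naber and Valtorta \cite{NV}. Those papers obtain their packing estimates by building approximating manifolds. Here a projection onto a single plane is enough.

For parametrizations, the construction is Reifenberg's \cite{Rei} in the form of \cite{DT}, and an earlier $C^{1,\alpha}$ result is in \cite{DKT}. The proof in \cite{Gh} uses the description of the intermediate surfaces as local graphs and the distortion estimates of \cite[Sections 5--8]{DT}. We replace all of this by Lemma \ref{l:identity}. The final interpolation between first and second derivatives is as in \cite{Gh}, and the use of lower regularity to handle $\beta_1$ follows \cite[Section 13]{DT}. Numbered references to \cite{DT} are to its arXiv version.

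\section{Proof of Theorems \ref{t:I} and \ref{t:II} on rectifiability}\label{s:rect}

Throughout, $C$ denotes constants that depend only on $n$ and $d$.

\subsection{Comparing two planes}\label{s:planes}

For a $d$-plane $P$, let $\pi_P$ be the orthogonal projection onto $P$, let $\Pi_P$ be its linear part, and let $\Pi_P^\perp=I-\Pi_P$. Two planes of the same dimension satisfy $\|\Pi_P-\Pi_Q\|=\|\Pi_P\Pi_Q^\perp\|=\|\Pi_Q^\perp\Pi_P\|$. We use the metric
\[
\Delta_{x,r}(P,Q)=\|\Pi_P-\Pi_Q\|+r^{-1}|\pi_P(x)-\pi_Q(x)| .
\]
It is nonincreasing in $r$, and $|\pi_P(y)-\pi_Q(y)|\le(r+|y-x|)\Delta_{x,r}(P,Q)$. Hence $\Delta_{x,r}$ and $\Delta_{y,s}$ are comparable when $r$ and $s$ are comparable and $|x-y|\le Cr$. We also note that
\begin{equation}\label{e:mono}
\beta_p(x,r;P)\le(s/r)^{d+1}\beta_p(y,s;P)\qquad\text{if }B(x,r)\subset B(y,s).
\end{equation}
The \emph{width} $w_p(x,r)$ is the infimum of $\beta_p(x,r;L)$ over all $(d-1)$-planes $L$. Here $p=\infty$ is allowed, with a set in place of the measure.

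\begin{lem}\label{l:tilt}
If $w_p(x,r)\ge\delta>0$, then all $d$-planes $P,Q$ satisfy
\[
\Delta_{x,r}(P,Q)\le\frac5\delta\big(\beta_p(x,r;P)+\beta_p(x,r;Q)\big),\qquad
\dist(x,P)\le r+\frac r\delta\,\beta_p(x,r;P).
\]
\end{lem}

\begin{proof}
Let $a=\|\Pi_P-\Pi_Q\|$ and $b=\beta_p(x,r;P)+\beta_p(x,r;Q)$. Suppose $a>0$, and choose a unit normal $e$ to $Q$ with $|\Pi_Pe|=a$. Let $\ell$ be the affine function with gradient $e$ that vanishes on $Q$. Its restriction to $P$ has slope $a$ and vanishes on a $(d-1)$-plane $L$. For every $y$,
\[
a\dist(\pi_P(y),L)=|\ell(\pi_P(y))|\le\dist(y,P)+\dist(y,Q).
\]
Since $a\le1$, it follows that $a\dist(y,L)\le2\dist(y,P)+\dist(y,Q)$. Taking norms gives $a\delta\le2b$.

Testing the width with a $(d-1)$-plane through $x$ shows that $r^{-d}\mu(B(x,r))\ge\delta^p$ if $p<\infty$. If $p=\infty$, it shows that the set meets $B(x,r)$ and $\delta\le1$. For $y\in B(x,r)$ we have
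\[
|\pi_P(x)-\pi_Q(x)|-ar\le\dist(y,P)+\dist(y,Q),\qquad \dist(x,P)-r\le\dist(y,P).
\]
The left sides do not depend on $y$, so they are at most $rb/\delta$ and $r\beta_p(x,r;P)/\delta$ respectively.
\end{proof}

\subsection{A covering lemma}

Let $\mu$, $p$ and $X$ be as in Theorem \ref{t:II}. For an integer $M\ge1$, let $F$ be the set of $x\in B(0,M)$ such that
\begin{itemize}
\item[(a)] $\beta_p(x,r)<Mr^\alpha$ for all $0<r\le1$;
\item[(b)] $\mu(B(x,r_k))\le Mr_k^d$ for infinitely many $k$;
\item[(c)] $\theta^*(\mu,x)>1/M$.
\end{itemize}
By \eqref{e:mono} and the local finiteness of $\mu$, these sets cover $X$. So we fix $M$ and cover $F$. For $x\in F$ and $r\le1$, choose a $d$-plane $P(x,r)$ with $\beta_p(x,r;P(x,r))\le Mr^\alpha$.

Let $\delta\in(0,1]$, to be chosen in Proposition \ref{p:wide}. Call $B(x,r)$ \emph{wide} if $w_p(x,r)\ge\delta$, and \emph{thin} otherwise. We saw above that a wide ball has measure at least $\delta^pr^d$. In this section, constants $K$ may depend on $n,d,p,\alpha,M,\delta$ and $\mu$. By Lemma \ref{l:tilt} and \eqref{e:mono}, if $x,y\in F$, then
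\begin{equation}\label{e:step}
\Delta_{x,r}\big(P(x,r),P(y,s)\big)\le Kr^\alpha\qquad
\begin{array}{l}\text{when $B(x,r)$ is wide, $B(x,r)\subset B(y,s)$}\\ \text{and $s\le\min(10r,1)$.}\end{array}
\end{equation}

We first discard the points that stray from the planes of wide balls. For $k\ge1$, let $N_k$ be a maximal subset of $\{x\in F: B(x,r_k)\text{ is wide}\}$ with mutual distances greater than $r_k$. The balls $B(z,r_k)$, $z\in N_k$, have bounded overlap, lie in $B(0,M+1)$ and have measure at least $\delta^pr_k^d$. Thus $\#N_k\le Kr_k^{-d}$. By Chebyshev's inequality, the set
\[
S_k=\bigcup_{z\in N_k}\big\{y\in B(z,2r_k):\dist(y,P(z,2r_k))>r_k/100\big\}
\]
has measure at most $Kr_k^{p\alpha}$. This is summable, so the sets $G_m=F\setminus\bigcup_{k\ge m}S_k$ increase to $\mu$-almost all of $F$.

\begin{lem}\label{l:cover}
Let $m$ be large enough, let $R\le r_m$ be a scale, and let $A\subset G_m$ with $\diam A\le R$. Suppose that each $y\in A$ is assigned a scale $\rho(y)\le R$ such that $B(y,r)$ is wide for all scales $r\in(\rho(y),R]$. Then there are countably many points $x_i\in A$ such that, with $\rho_i=\rho(x_i)$,
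\[
\sum_i\rho_i^d\le5^dR^d,
\]
and each $y\in A$ lies in some $B(x_i,\rho_i)$ with $\rho_i\ge\rho(y)$.
\end{lem}

\begin{proof}
Go through the scales $r\le R$ in decreasing order. At scale $r$, consider the points with $\rho=r$ that lie outside the balls already chosen, and select a maximal subset with mutual distances greater than $r$. This gives the covering property, and $|x_i-x_j|>\max(\rho_i,\rho_j)$ for $i\ne j$.

Fix $x_*\in A$ and put $V=P(x_*,2R)$. Let $i\neq j$ and $v=x_i-x_j$, and let $r=r_k$ be the scale with $r/10<|v|\le r$. Then $\rho_i<r\le R$, so the balls centered at $x_i$ are wide at all scales from $r$ to $R$. Choose $z\in N_k$ with $|z-x_i|\le r$, and put $P=P(z,2r)$. Both $x_i$ and $x_j$ lie in $B(z,2r)\setminus S_k$, so $|\Pi_P^\perp v|\le r/50\le|v|/5$. Estimate \eqref{e:step} applies to each consecutive pair in the chain
\[
P,\ \ P(x_i,r),\ \ P(x_i,10r),\ \ \dots,\ \ P(x_i,R),\ \ V.
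\]
Summing a geometric series gives $\|\Pi_P-\Pi_V\|\le Kr_m^\alpha$, which is at most $1/5$ for large $m$. Therefore $|\Pi_Vv|\ge\frac35|v|>\frac12\max(\rho_i,\rho_j)$.

So the discs in $V$ with centers $\pi_V(x_i)$ and radii $\rho_i/4$ are disjoint. They lie in a disc of radius $5R/4$, and comparing areas completes the proof.
\end{proof}

\subsection{Small balls are wide almost everywhere}

\begin{prop}\label{p:wide}
If $\delta$ is small enough, depending on $n,d,p$ and $M$, then for $\mu$-almost every $x\in F$ the balls $B(x,r_k)$ are wide for all large $k$. Moreover, every $\Hd$-null subset of $F$ is $\mu$-null.
\end{prop}

\begin{proof}
Let $\kappa\le1/10$ be a scale. If $B(x,r)$ is thin, Chebyshev's inequality gives a $(d-1)$-plane $L$ such that the part of the ball farther than $\kappa r$ from $L$ has measure at most $(\delta/\kappa)^pr^d$. Cutting the remaining part into cubes, we find a constant $C_0=C_0(n)\ge1$ such that
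\begin{equation}\label{e:thin}
\begin{array}{c}
\text{a thin ball of radius $r$ is the union of a set of measure at most $(\delta/\kappa)^pr^d$}\\
\text{and at most $C_0\kappa^{1-d}$ sets of diameter at most $\kappa r$.}
\end{array}
\end{equation}
We use this twice. Fix $m$ as in Lemma \ref{l:cover}.

\medskip\noindent\emph{Step 1: an upper bound.} We claim that there is $\Lambda=\Lambda(n,d,p,M)$, independent of $\delta$, such that
\begin{equation}\label{e:upper}
\mu(A)\le\Lambda R^d\qquad\text{if $R\le r_m$ is a scale, $A\subset G_m$ and $\diam A\le R$.}
\end{equation}
Choose $\kappa$ with $5^dC_0\kappa\le1/2$, and put $\Lambda=2\cdot5^d(\kappa^{-p}+C_0\kappa^{1-d}M)$.

Fix a scale $R_0\le r_m$. By (b), each $y\in F$ has a scale $s(y)\le R_0$ with $\mu(B(y,s(y)))\le Ms(y)^d$. Fix $t>0$. We prove \eqref{e:upper} for all $R\le R_0$ under the extra assumption that $t\le s(y)\le R$ on $A$. Taking $R=R_0$ and letting $t\to0$ then gives the claim.

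If $R<t$, then $A$ is empty. So we may argue by induction and assume the statement for all scales smaller than $R$. For $y\in A$, let $\rho(y)$ be the largest scale $r\in[s(y),R]$ for which $B(y,r)$ is thin, and let $\rho(y)=s(y)$ if there is none. By Lemma \ref{l:cover}, $A$ is covered by the sets
\[
A_i=\{y\in A\cap B(x_i,\rho_i):s(y)\le\rho_i\}.
\]
If $\rho_i=s(x_i)$, then $\mu(A_i)\le M\rho_i^d$. Otherwise $B(x_i,\rho_i)$ is thin, and we split $A_i$ by \eqref{e:thin}. Let $A'\subset A_i$ be one of the pieces of diameter at most $\kappa\rho_i$. If some $y\in A'$ has $s(y)>\kappa\rho_i$, then $A'\subset B(y,s(y))$, so $\mu(A')\le M\rho_i^d$. If not, the induction hypothesis gives $\mu(A')\le\Lambda(\kappa\rho_i)^d$. In every case,
\[
\mu(A_i)\le\big(\kappa^{-p}+C_0\kappa^{1-d}M+C_0\kappa\Lambda\big)\rho_i^d\le5^{-d}\Lambda\rho_i^d .
\]
Summing over $i$ completes the induction. By \eqref{e:upper}, $\Hd$-null subsets of $G_m$ are $\mu$-null, and the second assertion of the proposition follows.

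\medskip\noindent\emph{Step 2: thin balls force small density.} Let $Z$ be the set of $y\in G_m$ for which $B(y,r_k)$ is thin for infinitely many $k$. Let $R\le r_m$ be a scale and let $A\subset Z$ with $\diam A\le R$. Apply Lemma \ref{l:cover} with $\rho(y)$ the largest scale $r\le R$ for which $B(y,r)$ is thin. Now all the covering balls are thin, so \eqref{e:thin} and \eqref{e:upper} give
\[
\mu(A)\le5^d\big((\delta/\kappa)^p+C_0\kappa\Lambda\big)R^d
\]
for every scale $\kappa\le1/10$. Choose a new $\kappa$, and then $\delta$, so that the right side is at most $20^{-d}R^d/M$. These choices depend only on $n,d,p$ and $M$. Taking $2r\le R<20r$, we get $\mu(Z\cap B(x,r))\le r^d/M$ for all $x$ and all small $r$. By (F1), $\theta^*(\mu,x)\le1/M$ at $\mu$-almost every $x\in Z$. In view of (c), $\mu(Z)=0$. Since $m$ can be arbitrarily large, the proof is complete.
\end{proof}

\subsection{Conclusion of the proofs}\label{s:whitney}

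\begin{proof}[Proof of Theorem \ref{t:II}]
By Proposition \ref{p:wide} it suffices to cover, for each $m\ge1$, the set $W$ of all $x\in F$ such that $B(x,r_k)$ is wide for every $k\ge m$.

Let $x\in W$. Summing \eqref{e:step} over consecutive scales shows that the planes $P(x,r_k)$ converge to a $d$-plane $T_x$, with
\[
\Delta_{x,r_k}\big(P(x,r_k),T_x\big)\le Kr_k^\alpha\qquad(k\ge m).
\]
The second inequality of Lemma \ref{l:tilt} shows that $x\in T_x$.

Let $x,y\in W$ with $r_{k+1}<|x-y|\le r_k$ and $k\ge m$. By \eqref{e:step}, both $P(x,r_k)$ and $P(y,r_k)$ are within $Kr_k^\alpha$ of $P(x,2r_k)$ in the metric $\Delta_{x,r_k}$. Hence $\Delta_{x,r_k}(T_x,T_y)\le Kr_k^\alpha$, which gives
\[
|x-y-\Pi_{T_y}(x-y)|=|\pi_{T_x}(x)-\pi_{T_y}(x)|\le K|x-y|^{1+\alpha},\qquad
\|\Pi_{T_x}-\Pi_{T_y}\|\le K|x-y|^\alpha .
\]
If $|x-y|>r_m$, these bounds hold trivially with a constant that depends on $m$. By (F2), there is a $C^{1,\alpha}$ map $\Phi\colon\R^n\to\R^n$ with $\Phi(x)=x$ and $D\Phi(x)=\Pi_{T_x}$ on $W$.

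For $x\in W$, the map $z\mapsto\Pi_{T_x}^\perp(z-\Phi(z))$ vanishes on $W$, and its differential at $x$ is $\Pi_{T_x}^\perp$. By the implicit function theorem, its zero set near $x$ is a $C^{1,\alpha}$ graph over $T_x$. After multiplying by a cutoff, we may take the graph to be defined on all of $T_x$. Countably many of these neighborhoods cover $W$, which proves the first assertion.

If $\alpha=1$, then by (F3) each graph is covered by countably many $C^2$ graphs and an $\Hd$-null set. By Proposition \ref{p:wide}, the latter meets $F$ in a $\mu$-null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:I}]
Almost all of $E$ is covered by countably many open balls $U$ with $\Hd(E\cap U)<\infty$. Fix one, let $H\supset E\cap U$ be a Borel set of the same measure, and put $\mu=\Hd|_H$. Then $\mu$ is Radon, and $\mu(B)=\Hd(E\cap U\cap B)$ for Borel sets $B$. Therefore $\theta^*(\mu,x)=\theta^*(E,x)$ on $U$, and $\beta_1^\mu(x,r)\le r^{-d}\mu(B(x,r))\,\beta_\infty^E(x,r)$. So $\Hd$-almost every point of $E\cap U$ belongs to the set $X$ of Theorem \ref{t:II} with $p=1$, and that theorem applies.
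\end{proof}

\section{The results on parametrization}\label{s:param}

\subsection{The construction and a technical statement}\label{s:defs}

\begin{defin}\label{d:ccbp}
A \emph{coherent collection} consists of a $d$-plane $\Sigma_0$ and, for each $k\ge0$, points $x_{j,k}$ ($j\in J_k$) at mutual distances at least $r_k$ together with $d$-planes $P_{j,k}\ni x_{j,k}$, such that
\begin{itemize}
\item[(i)] for $k\ge1$, each $x_{j,k}$ is within $2r_{k-1}$ of some $x_{i,k-1}$;
\item[(ii)] $\Delta_{x_{j,k},r_k}(P_{j,k},P_{i,k-1})\le\e$ if $k\ge1$ and $|x_{j,k}-x_{i,k-1}|\le12r_{k-1}$, and $\Delta_{x_{j,0},1}(P_{j,0},\Sigma_0)\le\e$.
\end{itemize}
\end{defin}

Up to replacing $\e$ by $C\e$, this is \cite[Definition 2.11]{DT} with $\Sigma_0$ a plane. Indeed, nearby planes of one generation can be compared through a plane of the previous generation.

Put $B_{j,k}=B(x_{j,k},r_k)$, $\pi_{j,k}=\pi_{P_{j,k}}$ and $\Pi_{j,k}=\Pi_{P_{j,k}}$. Take a standard partition of unity: smooth functions $\theta_{j,k}\ge0$ supported in $10B_{j,k}$, with $|D^m\theta_{j,k}|\le Cr_k^{-m}$ for $m=1,2$, such that $\sum_j\theta_{j,k}\le1$ with equality on $\bigcup_j8B_{j,k}$. Let $f_0$ be the inclusion of $\Sigma_0$ in $\R^n$, and set
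\[
f_{k+1}=\sigma_k\circ f_k,\qquad \sigma_k(y)=y-\sum_{j}\theta_{j,k}(y)\big(y-\pi_{j,k}(y)\big).
\]
Since $|y-\pi_{j,k}(y)|\le10r_k$ on $10B_{j,k}$, we have $|D\sigma_k|\le C$ and $|D^2\sigma_k|\le C/r_k$, and the $f_k$ converge uniformly. The limit $f$ is the map of David and Toro.

It is convenient to add a generation $-1$ with a single index $i$, for which $P_{i,-1}=\Sigma_0$, $\theta_{i,-1}\equiv1$ and $10B_{i,-1}=\R^n$. Thus $\sigma_{-1}=\pi_{\Sigma_0}$, and we put $f_{-1}=f_0$ and $r_{-1}=10$.

Call a pair $(i,j)\in J_{k-1}\times J_k$ \emph{active} at $z\in\Sigma_0$ if $f_{k-1}(z)\in10B_{i,k-1}$ and $f_k(z)\in10B_{j,k}$. Let $e_k(z)$ be the largest value of $\Delta_{x_{j,k},r_k}(P_{j,k},P_{i,k-1})$ over the pairs active at $z$, or $0$ if there are none. Put $e_k=\sup_ze_k(z)$.

\begin{thm}\label{t:tech}
Let $\e$ be small, depending on $n$ and $d$. Suppose that for all $z\in\Sigma_0$ we have $\sup_kr_k^{-\alpha}e_k(z)\le M$ if $\alpha<1$, and $\sum_ke_k(z)/r_k\le M$ if $\alpha=1$. Then $f\colon\Sigma_0\to f(\Sigma_0)$ is bi-Lipschitz, and $f$ and $f^{-1}$ are $C^{1,\alpha}$, with constants that depend only on $n,d,\alpha$ and $M$.
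\end{thm}

\begin{rk}
By Lemma \ref{l:identity}, a pair active at $z$ satisfies $f_k(z)\in10B_{j,k}\cap11B_{i,k-1}$ when $k\ge1$. So $e_k(z)$ is at most a constant times the coefficient $\e_k(f_k(z))$ of \cite{Gh} and \cite[(2.21)]{DT}. Theorem \ref{t:tech} therefore contains the two technical theorems of \cite[Section 3]{Gh}, which allow holes.
\end{rk}

\subsection{Estimates on the parametrization}

The map $\sigma_k$ is not close to the identity in $C^1$, since it collapses the normal directions. However, $\sigma_{k-1}$ has already collapsed them, and this makes $(\sigma_k-\mathrm{id})\circ\sigma_{k-1}$ small together with its derivatives.

\begin{lem}\label{l:identity}
If $\e$ is small, then for every $k\ge0$ we have $e_k\le\e$, and there is a smooth map $h_k\colon\R^n\to\R^n$ such that
\begin{equation}\label{e:identity}
f_{k+1}-f_k=h_k\circ f_{k-1},\qquad |h_k|\le Ce_kr_k,\qquad|Dh_k|\le Ce_k,
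\end{equation}
and $|D^2h_k(f_{k-1}(z))|\le Ce_k(z)/r_k$ for $z\in\Sigma_0$. Moreover, if $f_k(z)\in10B_{j,k}$ and $v$ is parallel to $\Sigma_0$, then
\begin{equation}\label{e:near}
\dist(f_k(z),P_{j,k})\le C\e r_k,\qquad|\Pi_{j,k}^\perp Df_k(z)v|\le C\e|Df_{k-1}(z)v|.
\end{equation}
\end{lem}

\begin{proof}
By induction we may assume that $|f_k-f_{k-1}|\le r_{k-1}$. This is trivial for $k=0$, and \eqref{e:identity} gives it at the next step once $C\e\le1$.

Suppose that $f_k(z)\in10B_{j,k}$, so that $|f_{k-1}(z)-x_{j,k}|\le2r_{k-1}$. Then (ii) applies to every pair $(i,j)$ active at $z$, which shows that $e_k\le\e$. By (i), $\sum_i\theta_{i,k-1}=1$ near $f_{k-1}(z)$, and there $\sigma_{k-1}=\sum_i\theta_{i,k-1}\pi_{i,k-1}$. Affine maps commute with averages, so near $z$
\begin{equation}\label{e:average}
(\mathrm{id}-\pi_{j,k})\circ f_k=\Big(\sum_i\theta_{i,k-1}\,a_{ij}\Big)\circ f_{k-1},
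\end{equation}
where
\[
a_{ij}=(\mathrm{id}-\pi_{j,k})\circ\pi_{i,k-1}=\Pi_{j,k}^\perp(\pi_{i,k-1}-\pi_{j,k}).
\]
Near $z$, only pairs active at $z$ contribute. With $\Delta_{ij}=\Delta_{x_{j,k},r_k}(P_{j,k},P_{i,k-1})$, the affine map $a_{ij}$ satisfies
\begin{equation}\label{e:aij}
|Da_{ij}|\le\Delta_{ij},\qquad|a_{ij}(y)|\le(r_k+|y-x_{j,k}|)\Delta_{ij}.
\end{equation}
Evaluating and differentiating \eqref{e:average} at $z$ now gives \eqref{e:near}.

Put $\varphi_{ij}=\theta_{i,k-1}\cdot(\theta_{j,k}\circ\sigma_{k-1})$ and $h_k=-\sum\varphi_{ij}a_{ij}$, where the sum is over the pairs that are active at some point of $\Sigma_0$. Multiplying \eqref{e:average} by $\theta_{j,k}\circ f_k$ and summing over $j$ gives the identity in \eqref{e:identity}.

The supports of the $\varphi_{ij}$ have bounded overlap, and $|D^m\varphi_{ij}|\le Cr_k^{-m}$ for $m\le2$. For each pair in the sum, \eqref{e:aij} gives $|a_{ij}|\le C\Delta_{ij}r_k$ on the support of $\varphi_{ij}$. (For $k=0$, use $a_{ij}=a_{ij}\circ\sigma_{-1}$.) Hence $|D^m(\varphi_{ij}a_{ij})|\le C\Delta_{ij}r_k^{1-m}$. Here $\Delta_{ij}\le e_k$, and $\Delta_{ij}\le e_k(z)$ if $f_{k-1}(z)$ lies in the support of $\varphi_{ij}$. This proves the bounds on $h_k$.
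\end{proof}

In particular, $|f-f_k|\le C\e r_k$. Now let $u_k$ denote either $f_k(z)-f_k(z')$ or $Df_k(z)v$. By \eqref{e:identity}, $|u_{k+1}-u_k|\le Ce_k|u_{k-1}|$. If $|u_{k-1}|\le2|u_k|$, as is true for $k=0$, then $|u_{k+1}-u_k|\le2Ce_k|u_k|\le|u_k|/2$, and so $|u_k|\le2|u_{k+1}|$. By induction, for all $k\ge0$,
\begin{equation}\label{e:distort}
|u_{k-1}|\le2|u_k|,\qquad|u_{k+1}-u_k|\le Ce_k|u_k|\le\tfrac12|u_k|.
\end{equation}

\subsection{Proof of Theorem \ref{t:tech}}

Here $K$ depends only on $n,d,\alpha$ and $M$. In both cases $e_k\le Mr_k^\alpha$, so $\sum_ke_k\le K$. By \eqref{e:distort}, $K^{-1}|u_0|\le|u_k|\le K|u_0|$ for all $k$. Thus $f$ is bi-Lipschitz. Also $|Df_{k+1}-Df_k|\le Kr_k^\alpha$, so $f$ is $C^1$, with
\[
|Df-Df_k|\le Kr_k^\alpha,\qquad K^{-1}|v|\le|Df(z)v|\le K|v| .
\]
Fix $z$, and let $t_k=\max_{l\le k}|D^2f_l(z)|$. Then $t_0=0$, and differentiating \eqref{e:identity} twice gives $t_{k+1}\le(1+Ce_k)t_k+Ke_k(z)/r_k$. Therefore, in both cases,
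\[
|D^2f_k(z)|\le K\sum_{l<k}\frac{e_l(z)}{r_l}\le Kr_k^{\alpha-1}.
\]
If $r_{k+1}<|z-z'|\le r_k$, we conclude that
\[
|Df(z)-Df(z')|\le Kr_k^\alpha+Kr_k^{\alpha-1}|z-z'|\le K|z-z'|^\alpha .
\]
For $|z-z'|>1$, the same bound holds because $Df$ is bounded. So $f$ is a $C^{1,\alpha}$ embedding. The differential of $f^{-1}$ at $f(z)$, extended by zero on the normal space, is $(Df(z)^*Df(z))^{-1}Df(z)^*$. This is an $\alpha$-H\"older function of $z$, and hence of $f(z)$. \qed

\subsection{Proofs of Theorems \ref{t:A} and \ref{t:B}}

Let $E$ be Reifenberg flat, let $x\in E\cap B(0,1)$ and $r\le1$, and let $L$ be a $(d-1)$-plane. The disc $Q(x,r)\cap B(x,r/2)$ contains a point at distance at least $r/2$ from $L$, and $E$ comes within $\e r$ of that point. Hence
\begin{equation}\label{e:span}
\text{some ball $B(y,r/10)\subset B(x,r)$ with $y\in E$ is at distance at least $r/4$ from $L$.}
\end{equation}
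In particular, $w_\infty(x,r)\ge1/4$.

Let $\Sigma_0=Q(0,10)$. For each $k\geq0$, let $\{y_{j,k}\}_{j\in J_k}$ be a maximal subset of $E\cap B(0,1)$ with mutual distances at least $3r_k/2$.

\begin{lem}\label{l:onto}
Let $P_{j,k}$ be $d$-planes with $\Delta_{y_{j,k},r_k}(P_{j,k},Q(y_{j,k},r_k))\le C\e$, and put $x_{j,k}=\pi_{j,k}(y_{j,k})$. These data form a coherent collection with constant $C\e$, and
\[
E\cap B(0,1)\subset f(\Sigma_0),\qquad f(\Sigma_0\cap B(0,1/2))\subset E.
\]
\end{lem}

\begin{proof}
Since $|x_{j,k}-y_{j,k}|\le C\e r_k$, the points $x_{j,k}$ are $r_k$-separated and satisfy (i). By Lemma \ref{l:tilt} with $p=\infty$, for $x\in E\cap B(0,1)$ we have
\begin{equation}\label{e:Q}
\Delta_{y_{j,k},r_k}(P_{j,k},Q(x,s))\le C\e\qquad\text{if $B(y_{j,k},r_k)\subset B(x,s)$ and $s\le\min(10,1000r_k)$.}
\end{equation}
Condition (ii) follows by comparing both planes with $Q(y_{j,k},1000r_k)$ if $k\ge2$, and with $Q(0,10)$ if $k\le1$. Also, for each $x\in E\cap B(0,1)$ and each $k$, \eqref{e:Q} gives an index $j$ with
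\begin{equation}\label{e:j}
x\in2B_{j,k},\qquad\Delta_{x,r_k}(P_{j,k},Q(x,3r_k))\le C\e .
\end{equation}

For the first inclusion, let $x\in E\cap B(0,1)$. We show by induction that $\dist(x,f_k(\Sigma_0))\le r_k$, which is clear for $k=0$. Assume it for $k$, and take $j$ as in \eqref{e:j}. Let $f_k(z)$ be a point of $f_k(\Sigma_0)$ nearest to $x$; it exists because $f_k-f_0$ is bounded. Then $f_k(z)\in3B_{j,k}$, and $u=x-f_k(z)$ is orthogonal to the range of $Df_k(z)$. By \eqref{e:distort} and \eqref{e:near}, this range is $d$-dimensional and makes an angle at most $C\e$ with $P_{j,k}$. So $|\Pi_{j,k}u|\le C\e r_k$. Both $x$ and $f_k(z)$ are within $C\e r_k$ of $P_{j,k}$, by \eqref{e:j} and \eqref{e:near}, so also $|\Pi_{j,k}^\perp u|\le C\e r_k$. Thus $|x-f_{k+1}(z)|\le C\e r_k\le r_{k+1}$, which completes the induction. Since $f(\Sigma_0)$ is closed, it contains $x$.

For the second inclusion, let $z\in\Sigma_0\cap B(0,1/2)$. We show by induction that $\dist(f_k(z),E)\le r_k/10$, which is again clear for $k=0$. Assume it for $k$. A point $x\in E$ nearest to $f_k(z)$ lies in $B(0,1)$, and we take $j$ as in \eqref{e:j}. By \eqref{e:near}, $f_k(z)$ is within $C\e r_k$ of $P_{j,k}$, hence of $Q(x,3r_k)$, hence of $E$. So $\dist(f_{k+1}(z),E)\le C\e r_k\le r_{k+1}/10$. In the limit, $f(z)\in E$.
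\end{proof}

To treat $\beta_1$ and $\beta_\infty$ together, put $b(x,r;P)=\min\{\beta_1^E(x,r;P),\beta_\infty^E(x,r;P)\}$.

\begin{lem}\label{l:b}
For $x\in E\cap B(0,1)$, $r\le1$ and $d$-planes $P,P'$,
\[
\Delta_{x,r}(P,P')\le C\big(b(x,r;P)+b(x,r;P')\big).
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{l:onto} with $P_{j,k}=Q(y_{j,k},r_k)$. The resulting map $f$ sends the disc $\Sigma_0\cap B(0,1/2)$ into $E\cap B(0,1)$ and moves points by at most $C\e\le1/4$. For $u\in\Sigma_0\cap B(0,1/4)$, the map $z\mapsto u+z-\pi_{\Sigma_0}(f(z))$ sends the disc into itself, so it has a fixed point by Brouwer's theorem. Hence $\pi_{\Sigma_0}(E\cap B(0,1))$ contains $\Sigma_0\cap B(0,1/4)$. Applying this to the Reifenberg flat sets $(E-y)/s$ gives
\begin{equation}\label{e:lower}
\Hd(E\cap B(y,s))\ge C^{-1}s^d\qquad\text{for $y\in E\cap B(0,2)$ and $s\le1/10$.}
\end{equation}

Let $E'$ be the set of points of $E\cap B(x,r)$ that are within $C_1b(x,r;P)r$ of $P$ and within $C_1b(x,r;P')r$ of $P'$, where $C_1\ge1$. By Chebyshev's inequality, the rest of $E\cap B(x,r)$ has measure at most $2r^d/C_1$. If $C_1=C_1(n,d)$ is large, then \eqref{e:lower} shows that $E'$ meets every ball as in \eqref{e:span}. So $E'$ has $w_\infty(x,r)\ge1/4$, and we apply Lemma \ref{l:tilt} to $E'$.
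\end{proof}

\begin{proof}[Proof of Theorems \ref{t:A} and \ref{t:B}]
Let $p=\infty$ for Theorem \ref{t:A} and $p=1$ for Theorem \ref{t:B}. Choose $P_{j,k}$ to minimize $b(y_{j,k},r_k;\cdot)$. A minimizer exists, because this function is lower semicontinuous by Fatou's lemma and is large for distant planes by \eqref{e:lower}. Its value at $Q(y_{j,k},r_k)$ is at most $\e$. So Lemma \ref{l:b} shows that Lemma \ref{l:onto} applies, and we obtain a coherent collection with $E\cap B(0,1)\subset f(\Sigma_0)$.

It remains to check the hypothesis of Theorem \ref{t:tech}. Let $z\in\Sigma_0$, and let $x$ be a point of $E\cap B(0,1)$ nearest to $f(z)$. Suppose that $k\ge3$ and that $(i,j)$ is active at $z$. Then $|f(z)-y_{j,k}|\le11r_k$, so $|x-y_{j,k}|\le22r_k$. Also $|y_{j,k}-y_{i,k-1}|\le13r_{k-1}$. Hence $B(y_{j,k},r_k)$ and $B(y_{i,k-1},r_{k-1})$ both lie in $B(x,r_{k-3})$.

Let $P$ be any $d$-plane. By minimality, \eqref{e:mono} and Lemma \ref{l:b}, both $P_{j,k}$ and $P_{i,k-1}$ are within $C\beta_p^E(x,r_{k-3};P)$ of $P$ in the metric $\Delta_{x_{j,k},r_k}$. Taking the infimum over $P$ gives
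\[
e_k(z)\le C\beta_p^E(x,r_{k-3})\qquad(k\ge3),
\]
with the same point $x$ for all $k$. For $k\le2$ we have $e_k(z)\le C\e$. So Theorem \ref{t:tech} applies with $C(M+1)$ in place of $M$.
\end{proof}

\section{Remarks and complements}\label{s:remarks}

\subsection{The density assumptions}

Each density assumption of Theorem \ref{t:II} enters at one place: finite lower density in Step 1 of Proposition \ref{p:wide}, and positive upper density in Step 2. The second cannot be dropped, since Lebesgue measure on $\R^n$ has $\beta_p(x,r)\le Cr^{(n-d)/p}$. The proposition also gives $\theta_*(\mu,x)>0$ and, through \eqref{e:upper} and (F1), $\theta^*(\mu,x)<\infty$ at almost every point of $X$. These are the two facts for which earlier proofs needed \cite{AT} and \cite{ENV}.

\subsection{The role of $\alpha>0$}

Both arguments add up the angles between consecutive planes, in Lemma \ref{l:cover} and in \eqref{e:distort}. This is possible because the $\beta$-numbers decay geometrically. When $\alpha=0$, only their squares are summable, and our method does not recover the theorems of \cite{AT,DT,ENV}.

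\end{document}
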